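# Yang-Mills-Higgs fields with nonzero mass in 2+1 dimensional anti-de Sitter space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SU(N) Bogomolny equation in 2+1 dimensional anti-de Sitter space-time is solved globally for all Cauchy data that are smooth up to the conformal boundary, where the Higgs field need not vanish. The Darboux matrix is replaced by the solution of a $\bar\partial$-problem. For a compactly supported perturbation of a constant nonzero Higgs field there are only two possibilities. Either the data reduce to the unbroken subgroup and the solution is periodic in time, or the time average of a gauge invariant $H^1$ norm tends to infinity, however small the perturbation is. In the SU(2) case, explicit solitons are shown to collapse at an exponential rate.

## 1 Introduction

The Bogomolny equation in 2+1 dimensional anti-de Sitter space-time is integrable. Ward [1] gave its Lax pair and single solitons. Zhou [2, 3] constructed Darboux transformations with constant and variable spectral parameters, obtained multi-solitons from the zero solution, and described their large time behavior qualitatively. Ioannidou [4] added solitons with poles of higher order. These are special solutions, whose Higgs fields tend to zero at the conformal boundary. For hyperbolic monopoles [5], the Riemannian counterpart, the Higgs field has a nonzero limit, whose size is called the mass.

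General solutions are known in neighboring problems. In $\mathbf R^{2,1}$ the Cauchy problem was solved by inverse scattering under smallness or spectral assumptions [6, 7]. Mason [8] described all smooth anti-self-dual fields on $S^2\times S^2$, and Bohr and Paternain [9] solved the spatial part of the linear problem on compact simple surfaces. These results do not cover the anti-de Sitter boundary, and we know of no earlier treatment of nonzero mass there.

In Sec. 2 we construct global solutions by a dressing transformation. In Sec. 3 we prove that it gives every solution that is regular up to the boundary, and that it solves the Cauchy problem uniquely for data of any size and mass. The main result is Theorem 3 in Sec. 4: every irreducible, compactly supported perturbation of a massive vacuum becomes unbounded in both time directions. Sec. 5 treats Darboux solitons with nonzero mass.

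The $\bar\partial$-dressing method is due to Zakharov and Manakov [10], and the unitary boundary condition on a holomorphic disc is used as in [6, 8]. Sec. 4 relies on a theorem of Paternain, Salo and Uhlmann [11]. Lemma 2 was suggested by Gonchar's uniqueness theorem for functions with fast rational approximation [12].

We now fix the setting. The space-time is the universal cover of $|a|^2-|b|^2=1$ in $\mathbf C^2$, with the metric $g$ induced by $-|da|^2+|db|^2$. The coordinates $\theta=\arg a$ and $z=b/a=z_1+iz_2$ identify it with $\mathbf R\times\mathbb D$, where $\mathbb D$ is the unit disc and $\mathbb T=\partial\mathbb D$. Each slice $\theta=\text{const}$ is the Klein model of the hyperbolic plane.

Let $A$ and $\Phi$ take values in $su(N)$, let $D=d+A$, and let $F$ be the curvature. The equation is
$$D\Phi=*F.\tag{1}$$
Put
$$B=A+\tfrac12\Phi\,d\log(1-|z|^2),\qquad \nabla=d+B,\tag{2}$$
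and let $F^B$ be the curvature of $B$. Note that $\nabla\Phi=D\Phi$. We call a solution **regular** if $B$ and $\Phi$ are smooth on $\mathbf R\times\overline{\mathbb D}$. When $\Phi$ vanishes on the boundary, this just says that $A$ and $\Phi$ are smooth up to it. Gauge transformations are also taken smooth up to the boundary.

Let $\rho^2=|a|^2-|b|^2>0$. The flat metric of $\mathbf C^2$ is $\rho^2(g-(d\log\rho)^2)$, and (1) is the anti-self-duality equation for the dilation invariant connection
$$A+\Phi\,d\log\rho=B+\Phi\,d\log|a|.$$
This fixes the orientation; the other one corresponds to $\Phi\to-\Phi$. Regularity means that this connection is smooth up to the cone $\rho=0$.

Anti-self-duality says that the covariant derivatives along $\partial_a-\zeta\partial_b$ and $\partial_{\bar b}-\zeta\partial_{\bar a}$ commute for all $\zeta$. Multiplying them by $-a$ and $\bar a$, we get the Lax pair in global coordinates:
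$$L_1=(z+\zeta)\nabla_z+\tfrac12(i\nabla_\theta-\Phi),\qquad L_2=(1+\zeta\bar z)\nabla_{\bar z}-\tfrac\zeta2(i\nabla_\theta+\Phi).\tag{3}$$
Thus (1) is equivalent to $[L_1,L_2]=0$, that is, to
$$\nabla_\theta\Phi=(1-|z|^2)F^B_{12},\qquad iF^B_{\theta z}=\nabla_z\Phi-i\bar zF^B_{12}.\tag{4}$$

The Cauchy data are $B_1,B_2,\Phi$ at $\theta=0$, with no constraint. For constant $\Lambda\in su(N)$, the solution $B=0$, $\Phi=\Lambda$ is called a vacuum. With $|X|^2=\operatorname{tr}X^*X$, we measure the size of a solution by
$$E(\theta)=\int_{\mathbb D}\left(|F^B_{12}|^2+|\nabla_1\Phi|^2+|\nabla_2\Phi|^2\right)dz_1dz_2.\tag{5}$$

## 2 Dressing transformation in SU(N) case

Write $L_j=l_j+P_j$, where $P_j$ is a matrix and
$$l_1=(z+\zeta)\partial_z+\tfrac i2\partial_\theta,\qquad l_2=(1+\zeta\bar z)\partial_{\bar z}-\tfrac{i\zeta}2\partial_\theta.$$
These vector fields commute. The operator
$$L_0=L_2+\zeta L_1=(1+\zeta\bar z)\nabla_{\bar z}+\zeta(z+\zeta)\nabla_z-\zeta\Phi\tag{6}$$
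acts within a slice. As a polynomial in $\zeta$, it determines the data on that slice. Let $l_0=l_2+\zeta l_1$.

For $|\zeta|<1$, all the $l_j$ annihilate
$$\omega=e^{2i\theta}\frac{z+\zeta}{1+\zeta\bar z}.\tag{7}$$
The map $z\mapsto\omega$ is a diffeomorphism of $\overline{\mathbb D}$, because
$$1-|\omega|^2=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1+\zeta\bar z|^2},\qquad z=\frac{e^{-2i\theta}\omega(1-|\zeta|^2)-\zeta(1-|\omega|^2)}{1-|\zeta\omega|^2}.$$
In the coordinates $(\theta,\omega)$,
$$l_0=c\,\partial_{\bar\omega},\quad |c|=1-|\zeta\omega|^2,\qquad l_1=\tfrac i2\partial_\theta+(l_1\bar\omega)\partial_{\bar\omega}.\tag{8}$$

The derivative $\partial_{\bar\zeta}$ is always taken at fixed $(\theta,z)$. A function of $\zeta\in\overline{\mathbb D}$ and other variables is called

- *flat* if it is smooth and vanishes with all derivatives at $|\zeta|=1$;
- *almost analytic* if it is smooth and its $\bar\zeta$-derivative is flat;
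- *tempered* if it is smooth for $|\zeta|<1$ and each derivative is bounded by a power of $(1-|\zeta|)^{-1}$, locally uniformly in $\theta$.

A flat function times a tempered one is flat. The functions $c^{\pm1}$ and the changes of variable $z\leftrightarrow\omega$ are tempered, so flatness means the same in $z$ and in $\omega$. An almost analytic function that vanishes on $\mathbb T$ is flat. By Borel's lemma, a smooth function on $\mathbb T$ has an almost analytic extension, smooth in any parameters.

The next lemma is a known form of the Iwasawa factorization of loops.

**Lemma 1.** *For every smooth traceless matrix $\beta$ on $\overline{\mathbb D}$ there is a smooth $\chi:\overline{\mathbb D}\to SL(N,\mathbf C)$ with*
$$\partial_{\bar\zeta}\chi=\chi\beta,\qquad \chi(\mathbb T)\subset SU(N),\qquad\chi(1)=I.$$
*Any invertible solution that is unitary on $\mathbb T$ is a constant unitary matrix times $\chi$. If $\beta$ depends smoothly on parameters, so does $\chi$. Where $\beta$ vanishes to infinite order in the parameters, so does $\chi-I$.*

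*Proof.* Extend $\beta$ to a larger disc. The equation defines a holomorphic vector bundle there, which is trivial, so it has an invertible solution $\chi_0$. By [13, Theorem 8.1.1], $\chi_0^{-1}=\gamma_u\gamma_+$ on $\mathbb T$, where $\gamma_u$ is unitary, $\gamma_u(1)=I$, and $\gamma_+$ is holomorphic and invertible in the disc. Take $\chi=\gamma_+\chi_0$.

A holomorphic invertible matrix that is unitary on $\mathbb T$ is constant, since both it and its adjoint have no negative Fourier modes. This gives uniqueness and $\det\chi=1$.

Linearizing the three conditions at $\chi$, with variation $\xi\chi$, leads to
$$\xi\mapsto\big(\partial_{\bar\zeta}\xi,\ (\xi+\xi^*)|_{\mathbb T},\ \xi(1)-\xi(1)^*\big).$$
This is the classical Schwarz problem, an isomorphism in Hölder spaces. By the implicit function theorem, $\beta\mapsto\chi$ is smooth from $C^{k,1/2}$ to $C^{k+1,1/2}$ for every $k$. It sends $0$ to $I$, and the remaining assertions follow. ∎

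By *dressing data* we mean a pair of traceless matrix functions $(\Lambda,\alpha)$ of the following kind:

- $\Lambda(\zeta)$ is almost analytic, and anti-Hermitian on $\mathbb T$;
- $\alpha(\zeta,\omega)$ is flat on $\overline{\mathbb D}\times\overline{\mathbb D}$, and holomorphic in $\omega$.

Put
$$\psi_0=\exp\big[(\log(1+\zeta\bar z)-i\theta)\Lambda(\zeta)\big].\tag{9}$$
Then $\psi_0^{\pm1}$ are tempered, $\partial_{\bar\zeta}\psi_0$ is flat, and $L_j(\chi\psi_0)=(K_j\chi)\psi_0$, where
$$K_1\chi=L_1\chi+\tfrac12\chi\Lambda,\qquad K_2\chi=L_2\chi+\tfrac\zeta2\chi\Lambda,\qquad K_0=K_2+\zeta K_1.\tag{10}$$

For $\psi=\chi\psi_0$, the equation $\partial_{\bar\zeta}\psi=\psi\,\alpha(\zeta,\omega)$ becomes
$$\partial_{\bar\zeta}\chi=\chi\beta,\qquad \beta=\psi_0\,\alpha(\zeta,\omega)\,\psi_0^{-1}-(\partial_{\bar\zeta}\psi_0)\psi_0^{-1}.\tag{11}$$
The matrix $\beta$ is flat. In particular it is smooth at $z=-\zeta\in\mathbb T$, where $\omega$ and $\psi_0$ are singular. Hence Lemma 1 gives a solution $\chi$ which is smooth for $\theta\in\mathbf R$, $|z|\le1$, $|\zeta|\le1$.

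Now define $P_j=-(l_j\psi)\psi^{-1}$, that is,
$$P_1=-(l_1\chi)\chi^{-1}-\tfrac12\chi\Lambda\chi^{-1},\qquad P_2=-(l_2\chi)\chi^{-1}-\tfrac\zeta2\chi\Lambda\chi^{-1}.\tag{12}$$
Since $l_j$ commutes with $\partial_{\bar\zeta}$ and annihilates $\alpha(\zeta,\omega)$, the $P_j$ are holomorphic in $\zeta$. By (12) they are traceless and smooth up to $\mathbb T$.

On $\mathbb T$ we have $\bar l_1=\bar\zeta l_2$ and $\chi^*=\chi^{-1}$, so $P_2=-\zeta P_1^*$. Comparison of Fourier modes shows that $P_1$ is linear in $\zeta$. Therefore it can be written uniquely as
$$P_1=(z+\zeta)B_z+\tfrac12(iB_\theta-\Phi)$$
with $B_\theta,\Phi\in su(N)$. With $B_{\bar z}=-B_z^*$, the relation $P_2=-\zeta P_1^*$ gives exactly the matrix part of $L_2$ in (3). Finally, $[L_1,L_2]$ is a multiplication operator which annihilates the invertible matrix $\psi$, so it vanishes. We have proved the following.

**Theorem 1.** *Any dressing data $(\Lambda,\alpha)$ define, through (11) and (12), a regular solution of (1) on the whole anti-de Sitter space-time.*

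## 3 Cauchy problem

Let $B_1,B_2,\Phi$ be arbitrary smooth $su(N)$-valued functions on $\overline{\mathbb D}$. Put $\Lambda(\zeta)=\Phi(-\zeta)$ on $\mathbb T$, and choose a traceless almost analytic extension.

For $|\zeta|=1$, the equations $K_1\chi=K_2\chi=0$ are equivalent to
$$\nabla_R\chi=\Phi\chi-\chi\Lambda,\qquad \nabla_\theta\chi=\nabla_J\chi,\tag{13}$$
where
$$R=(z+\zeta)\partial_z+(\bar z+\bar\zeta)\partial_{\bar z},\qquad J=i(z+\zeta)\partial_z-i(\bar z+\bar\zeta)\partial_{\bar z}$$
generate the dilations and rotations about $-\zeta$. The first equation is $K_0\chi=0$. Its solutions have constant norm along each segment issuing from $-\zeta$, so a smooth solution is determined by its value at $-\zeta$.

**(1) The Jost solution.** Let $z_t=-\zeta+t(z+\zeta)$, and let $B(\dot z_t)$ be the value of the form $B$ on the velocity of this segment. Solve
$$\partial_tV=t^{-\Lambda}\Big[\frac{\Phi(z_t)-\Lambda}{t}-B(\dot z_t)\Big]t^{\Lambda}\,V,\qquad V(0)=I,\tag{14}$$
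and put $U(z,\zeta)=V(1)$.

The bracket is smooth in $(t,z,\zeta)$, and $t^\Lambda$ is unitary. Each derivative of the coefficient with respect to $(z,\zeta)$ is bounded by a power of $1+|\log t|$, which is integrable. Hence $U$ is a smooth map $\overline{\mathbb D}\times\mathbb T\to SU(N)$, with $U(-\zeta,\zeta)=I$. Rescaling $t$ gives $U(z_t,\zeta)=t^\Lambda V(t)t^{-\Lambda}$, so $U$ solves the first equation of (13).

**(2) The dressing data.** Extend $U$ to an almost analytic $SL(N,\mathbf C)$-valued function $\chi_1$. To do this, use Borel's lemma near $\mathbb T$ and divide by the $N$-th root of the determinant. The result extends over the disc because $SL(N,\mathbf C)$ is simply connected and the parameter set is contractible.

The function $K_0\chi_1$ is almost analytic and vanishes on $\mathbb T$, so it is flat. Thus $\psi_1=\chi_1\psi_0$ satisfies $L_0\psi_1=\psi_1\gamma$ with $\gamma$ flat and traceless.

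Apply Lemma 1 in the variable $\omega$, with $\zeta$ as a parameter, to $\partial_{\bar\omega}G^{-1}=G^{-1}\gamma/c$. By (8) this gives $G$ with $l_0G=-\gamma G$ and $G-I$ flat. Then $\psi=\psi_1G$ solves $L_0\psi=0$. Moreover,
$$\chi^0=\psi\psi_0^{-1}=\chi_1\psi_0G\psi_0^{-1}$$
is almost analytic and equals $U$ on $\mathbb T$.

Put $\alpha=\psi^{-1}\partial_{\bar\zeta}\psi$. It is flat and traceless. Since $L_0$ is holomorphic in $\zeta$, we have $l_0\alpha=0$, so $\alpha$ is holomorphic in $\omega$. Thus $(\Lambda,\alpha)$ are dressing data, and $\chi^0$ solves (11) at $\theta=0$.

By Lemma 1, $\chi^0$ differs from the function used in Theorem 1 by a left factor in $SU(N)$ that depends only on $z$. Hence the solution of Theorem 1 has the given $L_0$ at $\theta=0$, up to gauge. After a gauge transformation it has the given Cauchy data and $B_\theta=0$.

**(3) Uniqueness.** Let $(B,\Phi)$ be any regular solution with these data and $B_\theta=0$, on a compact time interval containing $0$. By (4), the boundary value of $\Phi$ does not depend on $\theta$. Construct $U$ by (14) on each slice, with the same $\Lambda$.

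The two operators in (13) commute. So $\nabla_\theta U-\nabla_JU$ solves the first equation. It vanishes at $z=-\zeta$, where $J=0$ and $U=I$, and hence everywhere. Thus $K_1U=K_2U=0$.

Extend $U$ almost analytically to $\chi_1$ as before. Multiplying on the right by a factor independent of $\theta$, we may assume $\chi_1=\chi^0$ at $\theta=0$. Both $K_j\chi_1$ are flat.

By (8), in the coordinates $(\theta,\omega)$ the Lax pair is equivalent to two commuting operators $\partial_\theta+Q_1$ and $\partial_{\bar\omega}+Q_2$, which are tempered combinations of $L_1$ and $L_2$. Hence $\psi_1=\chi_1\psi_0$ satisfies $(\partial_\theta+Q_1)\psi_1=\psi_1\gamma$ with $\gamma$ flat. Solve $\partial_\theta G=-\gamma G$ at fixed $\omega$, with $G=I$ at $\theta=0$. Then $G-I$ is flat.

The matrix $\psi=\psi_1G$ is annihilated by $\partial_\theta+Q_1$. It is annihilated by $\partial_{\bar\omega}+Q_2$ at $\theta=0$, and therefore everywhere. It follows that $\psi^{-1}\partial_{\bar\zeta}\psi$ is annihilated by $l_1$ and $l_2$. So it is independent of $\theta$ at fixed $\omega$, and equals $\alpha(\zeta,\omega)$.

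Thus $\chi=\psi\psi_0^{-1}$ is a smooth solution of (11) which equals $U$ on $\mathbb T$. By Lemma 1, two such solutions of (1) differ by a gauge transformation equal to $I$ at $\theta=0$. Since both have $B_\theta=0$, they coincide. This gives

**Theorem 2.** *For arbitrary smooth $su(N)$-valued Cauchy data on $\overline{\mathbb D}$, equation (1) has exactly one regular solution with $B_\theta=0$, and it exists for all $\theta\in\mathbf R$. It is gauge equivalent to a solution given by Theorem 1. Its Jost solution $U$ is the restriction to $|\zeta|=1$ of a smooth $SL(N,\mathbf C)$-valued solution $\chi$ of (11).*

## 4 Asymptotic behavior for nonzero mass

Now let $\Lambda\ne0$ be constant, and let the Cauchy data equal the vacuum $(0,\Lambda)$ for $|z|\ge r_0$, where $r_0<1$. We keep $B_\theta=0$, so $\Phi=\Lambda$ on the boundary at all times. Put
$$\Gamma=e^{-i\pi\Lambda},\qquad \Xi(\theta,z,\zeta)=U\Lambda U^{-1}.$$
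By (13), $\nabla_R\Xi=[\Phi,\Xi]$.

The shift $\theta\to\theta+\pi$ preserves $\omega$ and multiplies $\psi_0$ by $\Gamma$. So it conjugates $\beta$ by $\Gamma$, and (11) shows that
$$U(\theta+\pi,z,\cdot)\,\Gamma\,U(\theta,z,\cdot)^{-1}\quad\text{extends holomorphically to }\mathbb D.\tag{15}$$
The matrix $\Gamma$ is positive Hermitian and is not unitary. This is the source of the growth.

For a loop $f=\sum f_k\zeta^k$, put $\|f\|^2=\sum|k|\,|f_k|^2$. This is a constant multiple of
$$\iint\frac{|f(e^{ix})-f(e^{iy})|^2}{|e^{ix}-e^{iy}|^{2}}\,dx\,dy.$$
Hence a polynomial in uniformly bounded loops has seminorm at most a constant times the sum of their seminorms.

**Lemma 2.** *Let $U_0,U_1,\dots$ be smooth loops in $SU(N)$ such that each $M_j=U_{j+1}\Gamma U_j^{-1}$ extends holomorphically to $\mathbb D$. Put $\Xi_j=U_j\Lambda U_j^{-1}$. If $\Xi_0=\Lambda$ on an arc, but not on all of $\mathbb T$, then*
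$$\frac1n\sum_{j<n}\|\Xi_j\|^2\to\infty.$$

*Proof.* Take $\Lambda=i\operatorname{diag}(h_1,\dots,h_N)$ with $h_1\ge\dots\ge h_N$. Write $\zeta=e^{i\varphi}$ on $\mathbb T$, and put $\Omega_j=U_j^{-1}\partial_\varphi U_j$. Constants $C$ depend only on $\Lambda$. Since $\det M_j=1$, the inverse $M_j^{-1}$ is a polynomial in $M_j$. Both are holomorphic and bounded by $C$.

*Step 1.* Let $\mathsf P_+$ and $\mathsf P_-$ be the projections of $L^2(\mathbb T,\mathbf C^N)$ onto the nonnegative and the negative modes. The Hilbert-Schmidt norm of $\mathsf P_-M_j^*\mathsf P_+$ is $\|M_j\|$, and
$$\mathsf P_-M_j^*\mathsf P_+=\mathsf P_-(M_j^*M_j)\mathsf P_+\,M_j^{-1}\mathsf P_+.$$
Here $M_j^*M_j=U_j\Gamma^2U_j^{-1}$ is a polynomial in $\Xi_j$. So $\|M_j\|\le C\|\Xi_j\|$.

Let $Q$ be a spectral projection of $\Lambda$. It commutes with $\Gamma$, so
$$\operatorname{tr}Q(\Omega_{j+1}-\Omega_j)=\operatorname{tr}\big(U_jQU_j^{-1}M_j^{-1}\,\partial_\varphi M_j\big).$$
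The loop $U_jQU_j^{-1}$ is also a polynomial in $\Xi_j$. Using $|\oint\operatorname{tr}(f_1\partial_\varphi f_2)\,d\varphi|\le2\pi\|f_1\|\|f_2\|$ and summing over $j$, we get
$$\Big|\oint\operatorname{tr}Q(\Omega_n-\Omega_0)\,d\varphi\Big|\le C\sum_{j<n}\|\Xi_j\|^2.\tag{16}$$

*Step 2.* Since $\Xi_0\not\equiv\Lambda$, there is a $k$ with $h_k>h_{k+1}$ such that $U_0(\varphi)$ does not preserve $\operatorname{span}(e_1,\dots,e_k)$ for some $\varphi$. Let a hat denote the $k$-th exterior power. Put $e=e_1\wedge\dots\wedge e_k$ and $\xi(\varphi)=\hat U_0(\varphi)e$.

Choose a unit vector $v\perp e$ with $\langle\xi,v\rangle\not\equiv0$. Let $Z\subset\mathbb T$ be the zero set of $\langle\xi,v\rangle$. It is closed, contains an arc, and is not all of $\mathbb T$.

The largest eigenvalue $\lambda$ of $\hat\Gamma$ is simple, with eigenvector $e$. The next one is $\lambda e^{-\gamma}$, where $\gamma=\pi(h_k-h_{k+1})>0$. The matrix $S_n=\lambda^{-n}\hat M_{n-1}\cdots\hat M_0$ is holomorphic in $\mathbb D$ and equals $\lambda^{-n}\hat U_n\hat\Gamma^n\hat U_0^{-1}$ on $\mathbb T$. Hence on $\mathbb T$, for every vector $w$,
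$$|S_nw|\le|w|,\qquad |S_nw|\le|\langle\xi,w\rangle|+e^{-\gamma n}|w|.\tag{17}$$

The function $u_n=\log|S_n|$ is subharmonic, and equals a constant $c_n\ge0$ on $\mathbb T$. By the Cauchy-Riemann equations, its radial derivative on $\mathbb T$ is
$$\frac{\operatorname{Im}\operatorname{tr}(S_n^*\partial_\varphi S_n)}{|S_n|^2}=\sum_ip_i\operatorname{Im}(\Omega_n-\Omega_0)_{ii}.$$
Here $p_i\in[0,1]$ is the sum of the diagonal entries of $\hat\Gamma^{2n}/\operatorname{tr}\hat\Gamma^{2n}$ over the multi-indices containing $i$. In particular $p_i=p_j$ when $h_i=h_j$. So (16) bounds the mean $\nu_n$ of this radial derivative:
$$\nu_n\le C\sum_{j<n}\|\Xi_j\|^2.\tag{18}$$
The circular mean of a subharmonic function is convex in $\log r$. Therefore
$$\frac1{2\pi}\oint u_n(re^{i\varphi})\,d\varphi\ge c_n+\nu_n\log r.\tag{19}$$

*Step 3.* Fix $d>0$ and a compact set $Z'\subset\mathbb T\setminus Z$. Put $r_n=1-d/n$ and
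$$\kappa(\varphi)=\int_Z\frac{dx}{|e^{ix}-e^{i\varphi}|^2}.$$
The following estimates hold as $n\to\infty$, uniformly for $\varphi\in Z'$.

By (17), the subharmonic function $\log|S_nv|$ is at most $0$ on $\mathbb T$ and at most $-\gamma n$ on $Z$. The Poisson formula gives
$$\log|S_n(r_ne^{i\varphi})v|\le-\frac{\gamma d}\pi\kappa(\varphi)+o(1).$$
If $w\perp\xi(\varphi)$, then (17) gives $|S_n(e^{ix})w|\le(|\xi(x)-\xi(\varphi)|+e^{-\gamma n})|w|$. The Poisson formula now yields $|S_n(r_ne^{i\varphi})w|=o(1)|w|$.

Since $|\langle\xi,v\rangle|$ is bounded below on $Z'$, every unit vector is a bounded multiple of $v$ plus a bounded vector orthogonal to $\xi(\varphi)$. Hence
$$u_n(r_ne^{i\varphi})\le C'-\frac{\gamma d}\pi\kappa(\varphi)+o(1)\qquad(\varphi\in Z'),$$
where $C'\ge0$ depends on $Z'$ but not on $d$. For the other $\varphi$ we use $u_n\le c_n$. Comparison with (19) gives
$$\liminf_{n\to\infty}\frac{\nu_n}n\ge\frac\gamma{2\pi^2}\int_{Z'}\kappa\,d\varphi-\frac{C'}d.$$
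Let first $d\to\infty$, and then let $Z'$ increase to $\mathbb T\setminus Z$. The integral tends to
$$\frac12\int_{-\pi}^\pi\frac{\mu(s)}{|e^{is}-1|^2}\,ds,$$
where $\mu(s)$ is the measure of the symmetric difference of $Z$ and $Z+s$. The function $\mu$ is continuous, even, subadditive and not identically zero. So $\mu(s)\ge\text{const}\cdot|s|$ for small $s$, and the integral diverges. Thus $\nu_n/n\to\infty$, and (18) completes the proof. ∎

The next lemma converts the growth of the loops into growth of the fields.

**Lemma 3.** *For $|z|<1$ we have $\|\Xi(\theta,z,\cdot)\|^2\le CE(\theta)$, where $C$ depends only on $\Lambda$ and $|z|$.*

*Proof.* Fix $\theta$ and $z$, and pull the fields back by $(t,\varphi)\mapsto z_t=tz-(1-t)e^{i\varphi}$. The Jacobian lies between $(1-t)(1-|z|)$ and $2(1-t)$. So
$$q(t,\varphi)=(1-t)\big(|F^B_{12}|+|\nabla_1\Phi|+|\nabla_2\Phi|\big)(z_t)$$
satisfies $\iint q^2\,dt\,d\varphi\le CE(\theta)$.

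Let $\mathcal D=\nabla_t-t^{-1}\operatorname{ad}\Phi$. Transport by $\mathcal D$ is isometric, and $\mathcal D\Xi=0$. Put $\tilde\Phi=\eta(|\Phi|^2)\Phi$, where $\eta$ is a smooth compactly supported function with $\eta(|\Lambda|^2)=1$. Then $|\tilde\Phi|\le C$, $|\nabla\tilde\Phi|\le C|\nabla\Phi|$, and $\mathcal D\tilde\Phi=\nabla_t\tilde\Phi$.

Let $Y_\delta$ solve $\mathcal DY_\delta=0$ with $Y_\delta=\tilde\Phi$ at $t=\delta$. Put $f(\delta,\varphi)=Y_\delta(1,\varphi)$. Both $\tilde\Phi$ and $\Xi$ tend to $\Lambda$ as $t\to0$, so $f(\delta,\cdot)\to\Xi(\theta,z,\cdot)$ uniformly as $\delta\to0$.

Differentiation gives
$$|\partial_\delta f|=|\nabla_t\tilde\Phi|(\delta,\varphi),\qquad \mathcal D\nabla_\varphi Y_\delta=[F^B_{t\varphi}+t^{-1}\nabla_\varphi\Phi,\,Y_\delta].$$
At $t=1$ we have $\nabla_\varphi=\partial_\varphi$. Hence, for $\delta\le1/2$,
$$|\partial_\delta f|+|\partial_\varphi f|\le Cq(\delta,\varphi)+C\int_\delta^1q(t,\varphi)\frac{dt}t.$$
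By Hardy's inequality, the Dirichlet integral of $f$ over $(0,1/2)\times\mathbb T$ is at most $CE(\theta)$. The trace inequality gives the lemma. ∎

We call the Cauchy data **reducible** if there is a smooth $su(N)$-valued function $\Xi_*$ on $\overline{\mathbb D}$ with
$$\nabla\Xi_*=0,\qquad[\Phi,\Xi_*]=0,\qquad \Xi_*=\Lambda\ \text{ near }\mathbb T.$$
Such data can be gauged into the centralizer of $\Lambda$. For $N=2$ they are Abelian.

**(1) Reducible data.** At $\theta=0$, both $\Xi$ and $\Xi_*$ solve $\nabla_R\Xi=[\Phi,\Xi]$, and they agree at $z=-\zeta$. So they are equal, and $U\Gamma U^{-1}=e^{-i\pi\Xi_*}$ does not depend on $\zeta$.

By (15), $U(\pi,z,\cdot)U(0,z,\cdot)^{-1}$ is then holomorphic and invertible in $\mathbb D$. It is unitary on $\mathbb T$, so it depends only on $z$. The equation $K_0U=0$ determines the data on each slice. Hence the data at $\theta=\pi$ are gauge equivalent to those at $\theta=0$. By Theorem 2, the solution is periodic up to gauge.

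**(2) Irreducible data.** We first show that $\Xi(0,z_0,\cdot)\not\equiv\Lambda$ for some $z_0$ with $r_0<|z_0|<1$.

We use the following theorem [11]. On a compact simple surface, a unitary connection and an anti-Hermitian Higgs field are determined by their transport matrices along all geodesics between boundary points, up to a $U(N)$ gauge transformation equal to $I$ on the boundary. The hyperbolic disc $\Sigma=\{|z|\le r_1\}$, with $r_0<r_1<1$, is simple.

Along a chord $z_t$ which starts at $-\zeta$ and ends on $\mathbb T$ at $t=t_1$, the function $1-|z_t|^2$ is proportional to $t(t_1-t)$. The hyperbolic arc length is $s=\frac12\log\frac t{t_1-t}$. By (2),
$$\nabla_t-\frac\Phi t=\frac{ds}{dt}(D_s-\Phi).$$
So $\Xi$ is carried along geodesics by conjugation with the transport matrices of the pair $(A,-\Phi)$.

Suppose that $\Xi(0,z,\zeta)=\Lambda$ for all $\zeta$ and all $r_0<|z|<1$. Then all transport matrices across $\Sigma$ commute with $\Lambda$. So $(A,-\Phi)$ and its conjugate by $e^{\epsilon\Lambda}$ have the same transport matrices. The quoted theorem gives a unitary function $H$ on $\Sigma$ with $DH=0$, $[\Phi,H]=0$, and $H=e^{\epsilon\Lambda}$ on $\partial\Sigma$.

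For small $\epsilon>0$, the function $\Xi_*=\epsilon^{-1}\log H$ is parallel and commutes with $\Phi$. It equals $\Lambda$ for $r_0\le|z|\le r_1$, and we extend it by $\Lambda$. This makes the data reducible, a contradiction. So the required $z_0$ exists.

Next take $z$ near $z_0$ and $-\zeta$ in a small arc around $z_0/|z_0|$. The segment from $-\zeta$ to $z$ misses $\{|z|\le r_0\}$, so $U(0,z,\zeta)=I$.

This persists for a short time. Indeed, by (1) the form $D\Phi$ satisfies the linear hyperbolic system
$$D*D\Phi=0,\qquad D(D\Phi)=\pm[*D\Phi,\Phi].$$
By (4) it vanishes near $z_0$ at $\theta=0$. By finite propagation speed it vanishes in a space-time neighborhood of $(0,z_0)$, and so $B=0$, $\Phi=\Lambda$ there. In this neighborhood, (13) says that $U$ is constant along the flow of $\partial_\theta-J$.

Hence there is $\theta_1\in(0,\pi)$ such that, for $0\le\theta\le\theta_1$, the loop $\Xi(\theta,z_0,\cdot)$ equals $\Lambda$ on an arc. By continuity we may also assume that it is not identically $\Lambda$.

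Apply Lemma 2 to $U_j=U(\theta+j\pi,z_0,\cdot)$, using (15), and then apply Lemma 3. This gives
$$\frac1n\sum_{j<n}E(\theta+j\pi)\to\infty\qquad(0\le\theta\le\theta_1).$$
Integrating over $\theta$ and using Fatou's lemma, we get $T^{-1}\int_0^TE\,d\theta\to\infty$ as $T\to+\infty$. For the past, apply Lemma 2 with $-\Lambda$ to the loops $U(\theta-j\pi,z_0,\cdot)$. We have obtained the main result.

**Theorem 3.** *Let $\Lambda\in su(N)$ be nonzero. Let the Cauchy data be smooth and equal to the vacuum $(0,\Lambda)$ near the boundary, and let $(B,\Phi)$ be the global regular solution.*

*(a) If the data are reducible, the solution is invariant under $\theta\to\theta+\pi$ up to gauge. In particular, $E$ is periodic.*

*(b) If the data are not reducible, then*
$$\lim_{T\to\pm\infty}\frac1T\int_0^TE(\theta)\,d\theta=+\infty.$$

**Remark 1.** Take $B=0$ and $\Phi=\Lambda+\epsilon\phi(z)X$, where $\epsilon\neq0$, $\phi$ is a nonzero bump function, and $[X,\Lambda]\ne0$. These data are irreducible, since $\Xi_*$ would have to be the constant $\Lambda$. So every massive vacuum is nonlinearly unstable, and the instability does not saturate.

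**Remark 2.** Theorem 3 gives no rate of growth, and it does not locate the concentration. Both can be computed for the solitons of the next section, whose data are not compactly supported.

## 5 Examples for SU(2) case

Let $\Lambda=im\operatorname{diag}(1,-1)$ with $m>0$. We apply the Darboux transformation of [2] to the vacuum $(0,\Lambda)$, at the spectral parameter $\zeta=0$. There $\omega=w:=e^{2i\theta}z$.

Let $f=(f_1,f_2)^T$ be holomorphic and nonvanishing near $\overline{\mathbb D}$, with $f_1,f_2\not\equiv0$. Let $\Pi$ be the orthogonal projection onto $s=e^{-i\theta\Lambda}f(w)$, and put
$$\chi=\Pi^\perp+\zeta\Pi,\qquad \psi=\chi\psi_0,\qquad\Pi^\perp=I-\Pi.$$
The only possible pole of $(l_j\psi)\psi^{-1}$ in $\mathbb D$ is a simple one at $\zeta=0$. Its residue vanishes, because at $\zeta=0$ we have $\psi f(w)=0$ and $l_jf(w)=0$. Also $\chi$ is unitary on $\mathbb T$, and $\det\chi=\zeta$. So the argument after (12) applies, and gives a regular global solution.

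The matrix $P_1$ is linear in $\zeta$ and equals $-\Lambda/2$ at $\zeta=1$. Its slope is found from (12) as $\zeta\to\infty$, using $\Pi_z=\Pi^\perp\Pi_z\Pi$ and $s_\theta=-i\Lambda s+2izs_z$. The result is
$$P_1=(1-\zeta)\big(\Pi_z+\bar z\Pi_{\bar z}+\Pi\Lambda\Pi^\perp\big)-\tfrac12\Lambda.\tag{20}$$
Hence the diagonal blocks of $\Phi$ with respect to $\Pi$ are those of $\Lambda$, and
$$\Pi^\perp\Phi\Pi=-(1-|z|^2)\Pi_z-\bar z\,\Pi^\perp\Lambda\Pi.$$
Put $\sigma_0=f_1/f_2$ and $\sigma=e^{2m\theta}\sigma_0(w)$. Then
$$-\tfrac12\operatorname{tr}\Phi^2=\frac{m^2(1-|\sigma|^2)^2+\big|(1-|z|^2)\sigma_z+2im\bar z\sigma\big|^2}{(1+|\sigma|^2)^2}.\tag{21}$$
For $m=0$ and $\sigma_0=w$, this is the single soliton of [1, 2].

Suppose that $\sigma_0$ has no zero on $\mathbb T$, and let $\theta\to+\infty$. Away from the zeros, $1/\sigma=O(e^{-2m\theta})$ with all derivatives. So $\Pi\to\operatorname{diag}(1,0)$ and, by (20), $P_1\to-\Lambda/2$ at that rate.

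Near a zero $w_j$, write $\sigma_0=c_j(w-w_j)^{k_j}(1+O(w-w_j))$, and put
$$\epsilon_j=(|c_j|e^{2m\theta})^{-1/k_j},\qquad w=w_j+\epsilon_jy.$$
Then $|\sigma|$ and $\epsilon_j|\sigma_z|$ equal $|y|^{k_j}$ and $k_j|y|^{k_j-1}$, up to factors $1+O(\epsilon_j|y|)$. Substitution in (21) gives

**Theorem 4.** *Let $\sigma_0$ have no zero on $\mathbb T$, and let $w_1,\dots,w_n$ be its zeros in $\mathbb D$, of orders $k_1,\dots,k_n$. As $\theta\to+\infty$, the solution tends to the vacuum at the rate $e^{-2m\theta}$, with all derivatives, when $w$ stays away from the $w_j$. Near the timelike geodesic $w=w_j$,*
$$\epsilon_j\sqrt{-\tfrac12\operatorname{tr}\Phi^2}\ \longrightarrow\ (1-|w_j|^2)\frac{k_j|y|^{k_j-1}}{1+|y|^{2k_j}}$$
*locally uniformly in $y$. If $n\ge1$, then $\sup_z|\Phi|$ lies between two positive multiples of $e^{2m\theta/k}$ for large $\theta$, where $k=\min k_j$.*

**Example 1:** $\sigma_0=\epsilon w$ with $\epsilon>0$ small. The Cauchy data are $O(\epsilon)$-close to the vacuum in every $C^k$ norm. At the center, (21) gives
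$$-\tfrac12\operatorname{tr}\Phi^2=m^2+\epsilon^2e^{4m\theta}.$$
The solution is smooth at all times and blows up in infinite time. The peaks described qualitatively in [2] also come from zeros of $\sigma$. With nonzero mass, each such peak shrinks exponentially.

**Example 2:** $\sigma_0=1$. Then
$$-\tfrac12\operatorname{tr}\Phi^2=m^2\Big(1-\frac{1-|z|^2}{\cosh^2 2m\theta}\Big).$$
By (20), this solution tends to the vacuum as $\theta\to\pm\infty$. It is an analogue of the homoclinic solutions of Dai and Terng on a flat torus [14]. It is bounded and not periodic, so the assumption of compact support in Theorem 3 cannot be dropped.

## References

[1] R. S. Ward, Two integrable systems related to hyperbolic monopoles, Asian J. Math. 3 (1999), 325.

[2] Z. X. Zhou, Solutions of the Yang-Mills-Higgs equations in 2+1 dimensional anti-de Sitter space-time, J. Math. Phys. 42 (2001), 1085.

[3] Z. X. Zhou, Relation between the solitons of Yang-Mills-Higgs fields in 2+1 dimensional Minkowski space-time and anti-de Sitter space-time, J. Math. Phys. 42 (2001), 4938.

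[4] T. Ioannidou, Bogomolny Yang-Mills-Higgs solutions in (2+1) anti-de Sitter space, arXiv:hep-th/0206215.

[5] M. F. Atiyah, Magnetic monopoles in hyperbolic space, in Proc. Bombay Colloquium on Vector Bundles (1984), Tata Institute and Oxford University Press.

[6] B. Dai, C.-L. Terng and K. Uhlenbeck, On the space-time monopole equation, arXiv:math/0602607.

[7] D. Wu, The Cauchy problem of the Ward equation, arXiv:0806.0204; The Cauchy problem of the Ward equation with mixed scattering data, arXiv:0806.0444.

[8] L. J. Mason, Global anti-self-dual Yang-Mills fields in split signature and their scattering, arXiv:math-ph/0505039.

[9] J. Bohr and G. P. Paternain, The transport Oka-Grauert principle for simple surfaces, arXiv:2108.05125.

[10] V. E. Zakharov and S. V. Manakov, Construction of higher-dimensional nonlinear integrable systems and of their solutions, Funct. Anal. Appl. 19 (1985), 89.

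[11] G. P. Paternain, M. Salo and G. Uhlmann, The attenuated ray transform for connections and Higgs fields, Geom. Funct. Anal. 22 (2012), 1460.

[12] A. A. Gonchar, Quasianalytic classes of functions connected with best approximations by rational functions, Izv. Akad. Nauk Armyan. SSR Ser. Mat. 6 (1971), 148.

[13] A. Pressley and G. Segal, Loop Groups, Oxford University Press, 1986.

[14] B. Dai and C.-L. Terng, Periodic and homoclinic solutions of the modified 2+1 chiral model, arXiv:math/0405365.
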